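# Backlash and white noise: the scaling limit of hysteresis at a disorder-driven critical point

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We find the scaling limit of the driven zero-temperature random-field Ising model near its critical disorder, in one, two and three dimensions, as the interaction range $\Gamma$ grows. For any field history, the local magnetization converges uniformly to a definite solution of a cubic elliptic equation forced by white noise. The large avalanches of the outer loop converge, one by one, to the jumps of that solution. In three dimensions the field acts through a backlash of width $2\Delta\Gamma^{-3}$, with $\Delta$ an explicit integral, which keeps the loop open above the critical disorder. These results are proved for samples spanning any fixed number of crossover lengths.

PACS numbers: 75.60.Ej, 64.60.Ht, 05.50.+q

---

In mean-field theory an avalanche has a size but no location. Sethna *et al.* [1] used this theory to describe the point at which disorder smooths away the jump in a hysteresis loop, and found that the magnetization there is a root of a cubic equation. They also noted a defect: on the disordered side of the point the mean-field loop closes, while loops in finite dimensions stay open.

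Space has since been restored by simulation and by field theory. Dahmen and Sethna [2] replaced the spins by soft variables and expanded about six dimensions, and the same theory has been studied by functional renormalization [3]. There are exact solutions on the Bethe lattice [4], and theorems on the cubic lattice at weak disorder [5]. We know of no rigorous description of the critical region in finite dimensions. Here we derive the continuum theory from the Ising spins themselves, and find that in three dimensions it needs an extra ingredient.

Our control parameter is the range of the interaction, an integer $\Gamma$. On a periodic cubic lattice of side $L$ in dimension $d\le3$, let
$$\mathcal H=-\tfrac12\sum_{x\ne y}J(x-y)s_xs_y-\sum_x(f_x+H)s_x,\qquad J(x)=\frac{\mathcal J(x/\Gamma)}{\sum_y\mathcal J(y/\Gamma)}.\tag{1}$$
Here $\mathcal J\ge0$ is smooth, radial and compactly supported, with unit integral. The variables $f_x/R$ are independent, with a positive, even, $C^2$ density $\rho$ that is nonincreasing on $[0,\infty)$ and has $\rho''(0)<0$. The field $H$ changes adiabatically, and a spin flips when this lowers $\mathcal H$.

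We also write $J$ for convolution with $J$, and call $m=Js$ the local magnetization. Put $F(t)=2\,{\rm Prob}(f_x<t)-1$. The numbers $u_x=F(-f_x)$ are uniform on $(-1,1)$. A down spin flips when
$$u_x<F(H+J(0)+m_x),\tag{2}$$
and an up spin flips when $u_x>F(H-J(0)+m_x)$. By the no-passing rule [1,6], raising $H$ carries a stable state to the lowest configuration above it in which no down spin obeys (2). That configuration is again stable.

The mean-field critical disorder is $R_c=2\rho(0)$. We magnify its neighborhood by setting
$$\epsilon=\Gamma^{-d/(6-d)},\quad \ell=\Gamma/\epsilon,\quad L=\lfloor\Lambda\ell\rfloor,\quad R=\frac{R_c}{1+r\epsilon^2},\quad H=\epsilon^3h,\tag{3}$$
with $\Lambda>0$ and $r$ fixed. The crossover length $\ell$ satisfies $\ell^{-d}=\epsilon^6$. Lattice functions are regarded, by rescaling and interpolation, as functions on the torus of side $\Lambda$.

We shall show that $m/\epsilon$ converges to a continuous solution of
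$$D\nabla^2\phi+r\phi-g\phi^3+h+\xi=0,\tag{4}$$
where $\xi$ is spatial white noise, $D=\frac1{2d}\int|z|^2\mathcal J(z)\,dz$, and $g=|\rho''(0)|/3R_c^3$. For Gaussian fields $g=\pi/12$, and dropping the gradient and the noise leaves the cubic of Ref. 1.

Equation (4) can have many solutions, and the field in it is not quite the applied one. Define
$$\Delta=\int\frac{d^3p}{(2\pi)^3}\,\frac{\hat{\mathcal J}(p)^2}{1-\hat{\mathcal J}(p)}\quad(d=3),\qquad\Delta=0\quad(d=1,2).\tag{5}$$
Start from negative saturation and move the field monotonically to $h_1$, then to $h_2$, and so on. Let $\tilde h_1=h_1-\Delta$, and let $\tilde h_i$ be the point of $[h_i-\Delta,h_i+\Delta]$ nearest to $\tilde h_{i-1}$. Thus $\tilde h$ follows $h$ like a gear with backlash.

Let $\phi_1$ be the lowest solution of (4) at field $\tilde h_1$. If $\tilde h_i\ge\tilde h_{i-1}$, let $\phi_i$ be the lowest solution at $\tilde h_i$ lying above $\phi_{i-1}$. Otherwise let it be the highest one lying below $\phi_{i-1}$. These $\phi_i$ will be the limits.

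They exist by monotone iteration [7]. For an integer $K\ge1$ with $K+r>0$, put
$$G=(K-D\nabla^2)^{-1},\quad X=G\xi,\quad n(c)=(K+r)c-gc^3,\quad \Phi_h(c)=X+G\big(n(c)+h\big).$$
Since $d\le3$, $X$ is Hölder continuous. The solutions of (4) are the fixed points of $\Phi_h$, and $n$ increases on $[-C,C]$, where $C^2=(K+r)/3g$. Write $X_1$ for $X$ at $K=1$; then $\|X\|\le2\|X_1\|$. (Unmarked norms are supremum norms.)

For a solution $\phi$, the function $\phi-X_1$ is $C^2$ and obeys $-D\nabla^2(\phi-X_1)=X_1+r\phi-g\phi^3+h$. Evaluating this at its maximum and minimum shows that solutions are bounded for bounded $h$, and tend uniformly to $\pm\infty$ with $h$. Also $n(C)/K\sim2C/3$ for large $K$. Given $\xi$ and a bounded range of fields, we can therefore fix $K$ so that all solutions obey $|\phi|\le3C/4$, and so that $\Phi_h$ maps $\{|c|\le C\}$ into $\{|c|\le3C/4\}$.

On this set $\Phi_h$ preserves order and has equicontinuous values. If $\Phi_h(c)\ge c$, the iterates of $c$ rise uniformly to the lowest solution above $c$, and similarly downward. Starting from $c\equiv-C$ gives $\phi_1$, and starting from $\phi_{i-1}$ gives $\phi_i$. Call the left side of (4) the *force*. Since $\Phi_h(\chi)-\chi$ is $G$ applied to the force on $\chi$, any $\chi$ with $|\chi|\le C$ and nonpositive force lies above the lowest solution.

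The lattice counterpart of $G$ is the nonnegative kernel
$$P=J(1-\theta J)^{-1}=J+\theta JP,\qquad\theta=1-K\epsilon^2,$$
whose sum is $1/K\epsilon^2$. Poisson summation gives $\hat J(k)=\hat{\mathcal J}(\Gamma k)+O(\Gamma^{-N})$ for every $N$. Hence
$$|\hat P(k)|=O(\epsilon^{-2})\,(1+\ell^2k^2)^{-1}(1+\Gamma|k|)^{-4},\qquad\epsilon^2\hat P(k/\ell)\to(K+Dk^2)^{-1}.$$
Summing over wave vectors, with $L^{-d}=O(\epsilon^6)$, gives
$$\|P\|_2=O(\epsilon),\quad\|P\|=O(\epsilon^3),\quad\|P(x-\cdot)-P(x'-\cdot)\|_2=O(\epsilon)\Big(\frac{|x-x'|}{\ell}\Big)^{1/2}.\tag{6}$$
The operators $\epsilon^2P$ converge to $G$ on continuous functions. By (6) and Cauchy–Schwarz, they map bounded families to equicontinuous ones.

In $d=3$ we have $\epsilon^3=\Gamma^{-3}$, and the Fourier sum for $P(0)/\epsilon^3$ is a Riemann sum for $\int\hat{\mathcal J}/(1-\hat{\mathcal J})\,d^3p/(2\pi)^3$. In $d\le2$ it tends to zero. In all cases,
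$$J(0)/\epsilon^3\to j,\qquad P(0)/\epsilon^3\to j+\Delta,\tag{7}$$
where $j=\mathcal J(0)$ for $d=3$ and $j=0$ otherwise.

The noise $\xi$ comes from the signs of the random fields. Let $X^0=P({\rm sign}\,f)$. Then $X^0/\epsilon\to X$ in law in the uniform norm, jointly for all $K$. This is the central limit theorem, with tightness supplied by (6), Khintchine's inequality and Kolmogorov's criterion. By Skorokhod's representation theorem we put $\xi$ and the random fields for all $\Gamma$ on one probability space, so that this convergence is almost sure.

The difficulty is that $m_x$ depends on $f_x$, so we may not average (2) over $u_x$. We instead uncover the disorder gradually. In an *exploration*, each site has a level $p_x$, initially $-1$, and $s_x=+1$ exactly when $u_x<p_x$. Each step raises one level to a value at most $1/2$. The site and the value may depend on the spins seen so far. Define
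$$\mu_x=1-\frac{1-s_x}{1-p_x},\qquad\text{so that}\qquad s=\mu+(1-\mu)p,\quad 0\le1-\mu\le4.\tag{8}$$
A down spin survives a rise from $p$ to $p'$ with conditional probability $(1-p')/(1-p)$. So $\mu_x$ is a martingale started at zero. The step has size at most $4$ and conditional variance at most $32(p'-p)$.

Write $A\lesssim B$ if $|A|\le B(\log\Gamma)^{O(1)}$ at all sites and all steps, outside an event whose probability decays faster than any power of $\Gamma$. By Borel–Cantelli, such a bound holds almost surely for all large $\Gamma$.

We use Freedman's inequality [8]: a martingale with increments at most $b$ and total conditional variance at most $v$ ever exceeds $t$ in modulus with probability at most $2\exp[-t^2/2(v+bt)]$. In particular, suppose each increment of $\mu_y$ is multiplied by a coefficient that is known before the step and bounded by a nonrandom $a_y$. Then
$$\text{the resulting sum is}\ \lesssim\|a\|_2.\tag{9}$$

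To measure smoothness on the scale $\Gamma$, let $\|q\|_*=\max_S\Gamma^{|S|}\|\nabla_Sq\|$. Here $S$ runs over all sets of coordinate directions, including the empty set, and $\nabla_S$ takes one lattice difference in each. Clearly $\|Jq\|_*=O(\|q\|)$.

**Noise Bounds:** For any exploration, put $Y=P\mu$ and $Q=P\big(\mu Y-P(0)\mu^2\big)$. Then, simultaneously for all functions $q$,

(a) $Y\lesssim\epsilon$;

(b) $P(\mu Pq)\lesssim\epsilon^{-1}\|q\|$;

(c) $Q\lesssim\epsilon^2$;

(d) $\|J(\mu q)\|_*\lesssim\epsilon^{3/2}\|q\|_*$;

(e) $Y-X^0\lesssim\epsilon^{5/4}$ at all steps at which $\|p\|\le\epsilon^{1/2}$.

**Proof:** Part (a) follows from (9) and (6).

The operator in (b) has kernel $W_{xy}=\sum_zP(x-z)\mu_zP(z-y)$. By (9), $W_{xy}\lesssim V_{xy}^{1/2}$, where $V_{xy}=\sum_zP(x-z)^2P(z-y)^2$. Since $\sum_yV_{xy}=\|P\|_2^4$, Cauchy–Schwarz gives $\sum_y|W_{xy}|\lesssim L^{d/2}\epsilon^2=O(\epsilon^{-1})$.

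For (c), note that $Q_x=\sum_{y\ne z}P(x-y)P(y-z)\mu_y\mu_z$. A step at $y$ changes $Q_x$ by the increment of $\mu_y$ times
$$P(x-y)\big[Y_y-2P(0)\mu_y\big]+W_{xy}.$$
Stop the exploration if the bounds on $Y$ or $W$ fail. Until then this coefficient is at most $\epsilon P(x-y)+V_{xy}^{1/2}$, up to logarithms. That function of $y$ has $\ell^2$ norm $O(\epsilon^2)$, so (9) applies.

For (d), (9) shows that the sum of $\mu$ over any box with sides $O(\Gamma)$ is $\lesssim\Gamma^{d/2}$. In $\sum_y\nabla_SJ(x-y)q_y\mu_y$, sum by parts once in each coordinate. This gives $O(\Gamma^d)$ terms, each a box sum times a factor $O(\Gamma^{-2d-|S|}\|q\|_*)$. Finally, $\Gamma^{-d/2}=\epsilon^{3-d/2}\le\epsilon^{3/2}$.

For (e), start from the first step at which $\|p\|\le\epsilon^{1/2}$. When the exploration ends or is about to leave this range, raise all levels to $\epsilon^{1/2}$ instead. Over this period $Y_x$ has total conditional variance $O(\epsilon^{5/2})$ and increments $O(\epsilon^3)$. So it stays within $\lesssim\epsilon^{5/4}$ of its final value, which does not depend on the exploration. The same holds for the exploration that sets every level to zero, and for that one $Y=X^0$. ∎

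These bounds let us solve for $m$ whenever the levels respond almost linearly to it. Let ${\rm clip}(t)$ be the point of $[-1,1/2]$ nearest to $t$.

**Linear Response:** Fix $B$. At every step at which $p={\rm clip}(\theta m+q)$ for some $q$ with $\|q\|\le B\epsilon^3$,
$$m-X^0-P\big[(1-\mu)q-P(0)\big]\lesssim\epsilon^{5/4}.\tag{10}$$
If moreover $q/\epsilon^3$ tends uniformly to a continuous function $\beta$, then $m/\epsilon\to X+G(\beta-j-\Delta)$ uniformly.

**Proof:** By (8), $m=J[\mu+(1-\mu)p]$. We build an approximate solution $\psi=Y+w+z$ of this equation, with
$$w=P\big[(1-\mu)q-P(0)\big],\qquad z=-\theta\big[Q+P(\mu w)\big].$$
Using $(1-\theta J)P=J$, we find the error
$$E\equiv\psi-J\big[\mu+(1-\mu)(\theta\psi+q)\big]=J\big[\theta\mu z+P(0)(\theta\mu^2-1)\big].$$
We have $Y,w\lesssim\epsilon$, and $z\lesssim\epsilon^2$ by (b) and (c). The identity $P=J+\theta JP$ together with (d) gives the same bounds in the norm $\|\cdot\|_*$, first for $Y$ and $w$, and then for $z$. Applying (d) once more,
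$$E\lesssim\epsilon^{7/2}+\epsilon^3\|\theta\mu^2-1\|.$$

The operator $Av=\theta J[(1-\mu)v]$ preserves positivity. The function $e=1-\theta Y$ is close to $1$, and since $J(\mu Y)\lesssim\epsilon^{5/2}$,
$$Ae=e-K\epsilon^2+\theta^2J(\mu Y)\le e-K\epsilon^2/2.$$
Clipping does not increase distances and does not affect $\theta\psi+q$. Thus $v=|m-\psi|$ obeys $v\le Av+\|E\|$. Evaluating this where $v/e$ is largest gives $\|v\|=O(\epsilon^{-2}\|E\|)$.

Since $E\lesssim\epsilon^3$, we first learn that $m$ and $p$ are $\lesssim\epsilon$. Now $\mu_x$ equals $1$ or $-(1+p_x)/(1-p_x)$, so $\theta\mu^2-1\lesssim\epsilon$. Hence $E\lesssim\epsilon^{7/2}$ and $m-\psi\lesssim\epsilon^{3/2}$. With (e), this proves (10).

For the last statement, approximate $\beta$ uniformly by a trigonometric polynomial. Then (d) and $P=(1+\theta P)J$ show that $P(\mu q)=o(\epsilon)$. The remaining terms converge by (7). ∎

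The term $-P(0)$ in (10) is the origin of the backlash. To transfer it to the real magnet we use *test systems*. Fix a countable dense set of continuous functions $\beta$. For each one, sweep repeatedly through the sites, setting $p_x={\rm clip}(\theta m_x+\epsilon^3\beta_x)$, until nothing changes. Since $m$ only increases, this is an exploration. Almost surely, for all these $\beta$ and all $K$, its final state $s^\beta$ satisfies
$$m^\beta/\epsilon\to X+G(\beta-j-\Delta).\tag{11}$$
From now on we argue for a fixed realization in which (11) holds.

Taylor expansion of $F$ gives, uniformly for $|c|\le2C$,
$$F(H+J(0)+\epsilon c)-\theta\epsilon c=\epsilon^3\big[n(c)+h+j+o(1)\big].\tag{12}$$
The left side is convex for $c\le-C$, because $F$ is convex on the negative axis. It is larger at $-2C$ than at $-C$, so it only grows as $c$ decreases beyond $-2C$. Therefore, uniformly for all $c\le C$,
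$$F(H+J(0)+\epsilon c)-\theta\epsilon c\ge\epsilon^3\big[n(\max(c,-C))+h+j-o(1)\big].\tag{13}$$

**Pushing:** For each $\Gamma$ let $s$ be stable at $H=\epsilon^3h$. Let $c$ be continuous with $|c|\le C$. Suppose that $m/\epsilon\ge c$ for all large $\Gamma$, or else that $c\equiv-C$. Then $m/\epsilon\ge\Phi_{h-\Delta}(c)-o(1)$.

**Proof:** Given $\alpha>0$, choose $\beta$ so that $n(c)+h+j-\beta$ lies between $\alpha$ and $2\alpha$. The limit (11) then lies between $\Phi_{h-\Delta}(c)-2\alpha/K$ and $3C/4$. It suffices to show that $s^\beta\le s$.

If not, let $x$ be the first site flipped by the test system that is down in $s$. Just before the flip, the test configuration is below both $s$ and $s^\beta$. Its local magnetization at $x$ is therefore at most $t=\min(m_x,\epsilon C)$. By (13),
$$u_x<\theta t+\epsilon^3\beta_x\le F(H+J(0)+t)\le F(H+J(0)+m_x),$$
which contradicts the stability of $s$. ∎

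**Blocking:** Let $s$ be obtained from a stable state $s^0$ by raising the field to $H=\epsilon^3h$. Let $\psi$ solve (4) at a field $h'>h-\Delta$. Suppose that $s^0$ is all down, or that $m^0/\epsilon\le\psi-\gamma$ for some $\gamma>0$ and all large $\Gamma$. Then $m/\epsilon\le\psi-\gamma'$ for some $\gamma'>0$ and all large $\Gamma$.

**Proof:** Choose $\beta$ so that $n(\psi)+h'+j+\Delta-\beta$ lies between $\alpha$ and $2\alpha$. The limit (11) lies between $\psi-2\alpha/K$ and $\psi-\alpha/K$. For small $\alpha$ we have $\beta>n(\psi)+h+j$, so by (12) the final levels obey
$$p^\beta=\theta m^\beta+\epsilon^3\beta>F(H+J(0)+m^\beta).$$
Thus no down spin of $s^\beta$ obeys (2).

For small $\alpha$ we also have $m^\beta\ge m^0$. An up spin of $s^0$ then has $u_x\le F(H+J(0)+m_x^\beta)<p_x^\beta$, so it is up in $s^\beta$. By no passing, $s\le s^\beta$. ∎

Reversing the signs of $s$, $f$, $H$ and $\xi$ gives the corresponding rules for falling fields, with $h+\Delta$ in place of $h-\Delta$. Our main result follows.

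**Scaling Limit:** Let $d\le3$, and fix $r$, $\Lambda$ and a finite history $h_1,h_2,\dots$. Let $m_i$ be the local magnetization when the field reaches $\epsilon^3h_i$. Almost surely, $m_i/\epsilon\to\phi_i$ uniformly on the torus for every $i$ as $\Gamma\to\infty$.

**Proof:** For $0<\alpha<1$, let $\phi_i^\pm$ be the continuum states obtained by replacing every $\tilde h_i$ with $\tilde h_i\pm\alpha$. We show by induction on $i$ that, for some $\gamma>0$ and all large $\Gamma$,
$$\phi_i^-+\gamma\le m_i/\epsilon\le\phi_i^+-\gamma.$$
By symmetry we may assume that step $i$ raises the field. Then $\tilde h_i=\max(\tilde h_{i-1},h_i-\Delta)$ if $i>1$.

The function $\phi_i^+$ lies above $\phi_{i-1}^+$ and is a solution at a field exceeding $h_i-\Delta$. Blocking therefore gives the upper bound.

If $\tilde h_i=\tilde h_{i-1}$, the lower bound is inherited from $m_i\ge m_{i-1}$. Otherwise $\tilde h_i=h_i-\Delta$. Put $c_0=\phi_{i-1}^-$, or $c_0\equiv-C$ if $i=1$, and let $c_{k+1}=\Phi_{\tilde h_i-\alpha}(c_k)$. Since $\Phi_{\tilde h_i}(c_k)=c_{k+1}+\alpha/K$, repeated Pushing gives $m_i/\epsilon\ge c_k+\alpha/2K$ for each fixed $k\ge1$ and all large $\Gamma$. The $c_k$ converge uniformly to $\phi_i^-$, which gives the lower bound.

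It remains to let $\alpha\to0$. Shifting all the fields by $\alpha$ is the same as adding $\alpha$ to $\xi$. The constant Fourier mode of $\xi$ is a Gaussian variable independent of the other modes, and $\int\phi_i$ is a nondecreasing function of it. Almost surely this mode sits at a point of continuity, so $\int(\phi_i^+-\phi_i^-)\to0$. Equicontinuity makes the convergence uniform, and $\phi_i^-\le\phi_i\le\phi_i^+$. ∎

Historically, equation (4) goes back to Parisi and Sourlas [9], and its use for hysteresis to Refs. 2 and 3. Long-range limits of Ising models have been proved for thermal dynamics without disorder [10], where the limit is a parabolic equation with space-time noise. Our tools also have precedents. The martingale (8) is the classical one for an empirical distribution function, and a version of it has been used for threshold cascades on random graphs [11]. The corrector $z$ is in the spirit of perturbed test functions [12], and the map from $h$ to $\tilde h$ is the play operator of Ref. 13.

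Physically, $\Delta$ is a reaction field in Onsager's sense [14]. A flipped spin turns over some of its neighbors, and they hold it in place. The leading term of this feedback opens the loop at order $1/z$ on a Bethe lattice of large coordination $z$ [15]. Equation (5) sums all returns to the starting site. For $d<3$ the feedback is negligible within the field window $\epsilon^3$, and for $d=3$ it is of exactly that order.

We turn to avalanches. Let $\phi(h)$ be the lowest solution of (4), and $\phi(h+)$ its limit from the right, which is also a solution at $h$. Could a jump from $\phi(h)$ to $\phi(h+)$ be made of several lattice avalanches at nearly equal fields? It cannot, because there is nowhere to pause.

**No Halfway States:** Almost surely, for every $h$, the only solutions $\psi$ at field $h$ with $\phi(h)\le\psi\le\phi(h+)$ are the two ends.

**Proof:** Let $\lambda$ be the lowest eigenvalue of $\mathcal L=-D\nabla^2-r+3g\psi^2$. It is simple, with a positive eigenfunction $e$, normalized by $\int e=1$. The force on $\psi+te$ at field $h'$ is $h'-h-t\lambda e+O(t^2)$. If $\lambda\ne0$, take $t$ small with $t\lambda>0$. The force is then negative for $h'$ slightly above $h$, so $\phi(h+)\le\psi+te$. Letting $t\to0$ gives $\psi=\phi(h+)$. Every other solution in the interval therefore has $\lambda=0$.

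For rational $b$, put $h_b(\xi)=\sup\{h:\int\phi(h)\le b\}$. For a real Fourier mode $k$, the function $t\mapsto h_b(\xi+tk)$ is Lipschitz, since $tk$ lies between the constants $\pm|t|\,\|k\|$. The component of $\xi$ along $k$ is an independent Gaussian. So almost surely all these functions are differentiable at $t=0$.

Suppose $\psi$ is a halfway state, and choose $b$ with $\int\psi<b<\int\phi(h+)$. Then $h_b(\xi)=h$. Let $\chi$ be either $\psi$ or $\phi(h)$, with its own $\mathcal L$ and $e$. Since $\lambda=0$, we can solve $\mathcal Lv=k-\int ek$. With noise $\xi+tk$ and field $h'$, the force on $\chi+tv$ is $h'-h+t\int ek+O(t^2)$. Also $\int(\chi+tv)<b$ for small $t$. Hence, for both signs of $t$,
$$h_b(\xi+tk)\ge h-t\int ek-O(t^2).$$
The derivative at $t=0$ must be $-\int ek$.

This holds for both choices of $\chi$ and all $k$, so the two eigenfunctions coincide. The two eigenvalue equations then give $\psi^2=\phi(h)^2$. But $\psi-\phi(h)=G[n(\psi)-n(\phi(h))]$ is positive everywhere, so $\psi=-\phi(h)$. Adding their equations (4) gives $h+\xi=0$, which is absurd. ∎

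**Avalanches:** Almost surely, the following holds on the rising branch of the outer loop. If $\phi$ jumps at $h$, then for each large $\Gamma$ there is a single avalanche, at a field with $H/\epsilon^3\to h+\Delta$, across which $m/\epsilon$ changes from $\phi(h)+o(1)$ to $\phi(h+)+o(1)$. Its number of spins $S$ satisfies
$$\epsilon^5S\to\tfrac12\int\big[\phi(h+)-\phi(h)\big].$$
Conversely, every sequence of avalanches with $H/\epsilon^3$ bounded and $\epsilon^5S$ bounded away from zero has a subsequence of this kind.

**Proof:** Explore the real magnet with levels $p=\min\big(F(H+J(0)+m),1/2\big)$. Raise $H/\epsilon^3$ through a grid in a bounded interval, relaxing at each grid point. Take the grid so fine that, with probability at least $1-\Gamma^{-2}$, it separates all avalanches in the interval. The Noise Bounds do not depend on the number of steps.

The Scaling Limit at the two ends of the interval gives $|m|\le C\epsilon$ at all grid points, so the cap $1/2$ is never reached. By (12), $q=p-\theta m$ is $O(\epsilon^3)$. Then (10) shows that the functions $m/\epsilon$ are equicontinuous.

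Take any sequence of these states with $H/\epsilon^3\to h+\Delta$. A subsequence of $m/\epsilon$ converges uniformly to some $\psi$, and along it $q/\epsilon^3\to n(\psi)+h+\Delta+j$. Linear Response gives $\psi=\Phi_h(\psi)$. The Scaling Limit at rational fields gives $\psi\le\phi(h+)$. So $\psi$ is either $\phi(h)$ or $\phi(h+)$.

If $\phi$ jumps at $h$, choose $b$ strictly between the integrals of these two functions. By the Scaling Limit, the avalanche that carries $\int m/\epsilon$ past $b$ occurs at $H/\epsilon^3\to h+\Delta$. The states just before and after it can only converge to $\phi(h)$ and $\phi(h+)$, respectively. The size follows because the avalanche changes $\sum_xm_x$ by $2S$.

Conversely, suppose $\epsilon^5S$ is bounded away from zero. Along a subsequence, the states before and after converge to different solutions at the same field. These must be the two sides of a jump. ∎

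Jumps set in at $r=0$. For $r\le0$ the solution of (4) is unique, as one sees by subtracting two equations and integrating against the difference. There are then no jumps. In $d=3$ the two branches of the outer loop are translates of each other by $2\Delta\Gamma^{-3}$ in $H$, to leading order. This is the hysteresis that mean-field theory misses.

For $r>0$, put $a=\sqrt{r/3g}$ and suppose that $\|X_1\|<a\min(1/2,r/8)$. This event has positive probability, which tends to one as $r\to\infty$. At $h=0$ the force is positive on $X_1+a$ and negative on $X_1-a$. So $\phi(0)$ is negative, and there is also a positive solution $\psi$. Now $\phi(h)\ge\psi$ for large $h$, and whenever this holds with $h>0$, applying $\Phi_h$ gives $\phi(h)\ge\psi+h/K$. A continuous $\phi(h)$ could thus never cross $\psi$ as $h$ decreases to zero. It must jump.

The limit is universal: $\mathcal J$ and $\rho$ enter only through $D$, $g$ and $\Delta$, and the first two can be scaled away. But our results have definite limits. We let $\Gamma\to\infty$ at fixed $\Lambda$, so we do not obtain the asymptotic three-dimensional exponents. Nor do we prove that the infinite nearest-neighbor lattice has an infinite avalanche, a question left open in Ref. 5. The scaling (3) also makes sense for $d=4$ and $5$, but there $X$ is no longer a function and our proof does not apply. For magnets of long but finite range in $d\le3$, the critical exponents should be read from the behavior of equation (4) at large $\Lambda$.
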